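\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\def\HH{{\mathcal H}}
\def\MM{{\mathcal M}}
\DeclareMathOperator{\ex}{ex}
\def\exlin{{\ex_3^{{\rm lin}}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Triple systems without a Berge cycle of a given length]
{A short proof for triple systems \\ without a Berge cycle of a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"uredi and \"Ozkahya proved that a 3-uniform hypergraph on $n$ vertices with no
Berge cycle of length $2k+1$ has $O(k^2n^{1+1/k})$ hyperedges.
We give a short proof, which also lowers the coefficient of $n^{1+1/k}$
from $9k^2+10k+5$ to $2k^2+5k-1$.
It needs neither matching theory nor theta graphs.
Their bounds for linear hypergraphs and for triangles in $C_{2k+1}$-free graphs
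are reproved along the way.
\end{abstract}

\maketitle

\section{Triangles and the Tur\'an problem}\label{sec-intro}

Forbidding an odd cycle leaves room for quadratically many edges in a graph,
but for far fewer triangles.
Write $e(G)$ and $t(G)$ for the numbers of edges and triangles of a graph $G$.
Their maxima over the $C_\ell$-free graphs on $n$ vertices are denoted by
$\ex(n,C_\ell)$ and $t_\ell(n)$, respectively, and $\ex(m,m,C_\ell)$ is the maximum of
$e(G)$ over the $C_\ell$-free bipartite graphs with $m$ vertices in each class.
Throughout the paper $k\ge 2$.

All the bounds below are measured against the even cycle theorem of Bondy and
Simonovits~\cite{BS}. Pikhurko~\cite{Pik} proved it in the form
\begin{equation}\label{eq-pik}
 \ex(n,C_{2k})\le (k-1)n^{1+1/k}+16(k-1)n \qquad (n\ge 1).
\end{equation}
Refining the work of Bukh and Jiang~\cite{BJ}, He~\cite{He} showed that for fixed $k$
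and $n\to\infty$,
\begin{equation}\label{eq-he}
 \ex(n,C_{2k})\le \bigl(16\sqrt{5k\log k}+o(1)\bigr)n^{1+1/k}.
\end{equation}

Bollob\'as and Gy\H ori~\cite{BG} found that $t_5(n)=\Theta(n^{3/2})$, and
Gy\H ori and Li~\cite{GLi} obtained $t_{2k+1}(n)=O(k^2)\ex(n,C_{2k})$.
One factor $k$ was removed by F\"uredi and \"Ozkahya~\cite{FO}, whose bound is
\begin{equation}\label{eq-FOtri}
 t_{2k+1}(n)\le 9(k-1)\ex(\lceil n/3\rceil,\lceil n/3\rceil,C_{2k}),
\end{equation}
and by Alon and Shikhelman~\cite{AS}, whose bound is
$\frac{16}{3}(k-1)\ex(\lceil n/2\rceil,C_{2k})$.
Section~\ref{sec-tri} contains the proof of the following.

\begin{thm}\label{thm-tri}
For all $k\ge2$ and $n\ge 1$,
\begin{align}
 t_{2k+1}(n)&\le 2(k-1)\ex(n,C_{2k}),\label{eq-todd}\\
 t_{2k}(n)&\le \tfrac13(2k-3)\ex(n,C_{2k}).\label{eq-teven}
\end{align}
\end{thm}

Inequality~\eqref{eq-teven} is from~\cite{FO}.
Inequality~\eqref{eq-todd} implies~\eqref{eq-FOtri}: for $n\ge2$, a given edge runs between two
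random disjoint sets of $\lceil n/3\rceil$ vertices with probability at least $2/9$, so
$\ex(n,C_{2k})\le\frac92\ex(\lceil n/3\rceil,\lceil n/3\rceil,C_{2k})$.

\section{Berge cycles in triple systems}\label{sec-berge}

A \emph{triple system} is a 3-uniform hypergraph.
It contains a \emph{Berge cycle} of length $\ell$ if there is a graph cycle $C_\ell$ on its
vertices whose edges can be assigned distinct triples, each containing its edge.
We write $C^{(3)}_\ell$ for the family of these Berge cycles.
A triple system is \emph{linear} if no pair of vertices lies in two of its triples.
Let $\ex_3(n,C^{(3)}_\ell)$ be the largest size of a $C^{(3)}_\ell$-free triple system on
$n$ vertices, and let $\exlin(n,C^{(3)}_\ell)$ be the largest size of a linear one.

Gy\H ori and Lemons~\cite{GL} proved $\ex_3(n,C^{(3)}_{2k+1})=O(k^4n^{1+1/k})$.
F\"uredi and \"Ozkahya~\cite{FO} improved this to
\begin{equation}\label{eq-FO}
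 \ex_3(n,C^{(3)}_{2k+1})\le (9k^2+10k+5)n^{1+1/k}+O(k^2n).
\end{equation}
Our aim is a simpler proof of their result.
We keep their division into three subproblems.
The reduction is proved in Section~\ref{sec-red} and the linear case in
Section~\ref{sec-lin}.

\begin{thm}\label{thm-red}
For all $k\ge2$ and $n\ge1$,
\begin{align}
 \ex_3(n,C^{(3)}_{2k+1})&\le t_{2k+1}(n)+3\ex(n,C_{2k})+3\exlin(n,C^{(3)}_{2k+1}),
   \label{eq-odd}\\
 \ex_3(n,C^{(3)}_{2k})&\le t_{2k}(n)+\ex(n,C_{2k}).\label{eq-even}
\end{align}
\end{thm}

\begin{thm}\label{thm-lin}
For all $k\ge2$ and $n\ge1$, we have $\exlin(n,C^{(3)}_{2k+1})\le 2kn^{1+1/k}$.
\end{thm}

In~\cite{FO} the two coefficients $3$ of~\eqref{eq-odd} are $4$ and $12$,
inequality~\eqref{eq-even} is the same, and the linear bound has an additional term $9kn$.
Substituting Theorems~\ref{thm-tri} and~\ref{thm-lin} into~\eqref{eq-odd}, and then
using~\eqref{eq-pik}, gives the main bound.

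\begin{cor}\label{cor-main}
For all $k\ge2$ and $n\ge1$,
\begin{align*}
 \ex_3(n,C^{(3)}_{2k+1})&\le (2k+1)\ex(n,C_{2k})+6kn^{1+1/k}\\
   &\le (2k^2+5k-1)n^{1+1/k}+32k^2n.
\end{align*}
\end{cor}

With~\eqref{eq-he} in place of~\eqref{eq-pik}, the leading coefficient becomes
$O(k^{3/2}\sqrt{\log k})$, as in~\cite{FO}.
For even lengths, \eqref{eq-teven} and~\eqref{eq-even} give
$\ex_3(n,C^{(3)}_{2k})\le\frac{2k}{3}\ex(n,C_{2k})$.

The closest earlier proof of the reduction is that of Gerbner~\cite{Ger}, who
obtained~\eqref{eq-odd} with coefficients $4$ and $1$, and who quotes the linear case
from~\cite{FO}.
We take from him the use of a maximal linear subsystem, and from Gerbner and
Palmer~\cite{GP} the device of letting each triple choose a pair.
The proof in~\cite{FO} goes through Hall's theorem and six auxiliary families of triples.
Gerbner's goes through a maximum matching, which is first modified and then decomposed along
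alternating paths.
Here we simply count all the pairs that the linear subsystem leaves uncovered.
One lemma on vertex orderings does this, and it gives~\eqref{eq-todd} too.
That lemma is a variant of the random 2-coloring used in~\cite{AS,FO,Ger}.

In the linear case we grow the search tree of Gy\H ori and Lemons~\cite{GL}, and we color a
level by the branches of the tree, as Bondy and Simonovits~\cite{BS} did.
At this point~\cite{FO} applies the lemma on paths in a cycle with a chord, and then solves a
recursion for the sizes of the levels.
Jiang and Ma~\cite{JM} replace that lemma by lemmas on paths in 2-colored graphs and
hypergraphs, and treat several types of triples separately.
We use one greedily chosen path instead, and we count the triples meeting a whole ball,
so that there are no types to distinguish.

The only outside result used for Theorems~\ref{thm-tri}--\ref{thm-lin} is the
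Erd\H os--Gallai bound for paths.
The even cycle theorem enters only in the last line of Corollary~\ref{cor-main}.
A remark at the end shows that, apart from the constant, it follows from the same greedy
argument.

\section{Counting triangles when a cycle is forbidden}\label{sec-tri}

Erd\H os and Gallai~\cite{EG} proved that a graph on $m$ vertices containing no path on
$p\ge2$ vertices has at most $(p-2)m/2$ edges.
In a $C_\ell$-free graph $G$, the neighborhood of a vertex $x$ contains no path on $\ell-1$
vertices, so $x$ is in at most $(\ell-3)\deg(x)/2$ triangles.
Summing over $x$, as in~\cite{FO}, yields
\begin{equation}\label{eq-te}
 t(G)\le \tfrac13(\ell-3)\,e(G).
\end{equation}

\begin{lem}\label{lem-order}
Let $G$ be a graph on $n$ vertices with $e(G)>3\ex(n,C_{2k})$, and for each edge $e$ let
$z(e)$ be a vertex not in $e$.
Then $G$ has a cycle $C$ of length $2k$ such that the triples $e\cup\{z(e)\}$, $e\in E(C)$,
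are distinct, and $z(e)\notin V(C)$ for some $e\in E(C)$.
\end{lem}

\begin{proof}
Order the vertices uniformly at random, and keep an edge $e$ if $z(e)$ comes after both of its
ends. This has probability $1/3$, so some ordering keeps more than $\ex(n,C_{2k})$ edges.
These contain a cycle $C$ of length $2k$.
A kept edge consists of the first two vertices of its triple, so the triples are distinct.
If $e$ is an edge of $C$ at the last vertex of $C$, then $z(e)$ comes after all of $V(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tri}]
Inequality~\eqref{eq-teven} is immediate from~\eqref{eq-te}.
For~\eqref{eq-todd}, let $G$ be $C_{2k+1}$-free.
We may assume that every edge $e$ lies in a triangle $e\cup\{z(e)\}$.
No $2k$-cycle $C$ has an edge $e$ with $z(e)\notin V(C)$, since the detour through $z(e)$ would
create a $C_{2k+1}$.
Hence $e(G)\le3\ex(n,C_{2k})$ by Lemma~\ref{lem-order}, and~\eqref{eq-te} finishes the proof.
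\end{proof}

\section{$C^{(3)}_\ell$-free triple systems}\label{sec-red}

Let $\partial\HH$ denote the set of pairs contained in some triple of $\HH$.

\begin{proof}[Proof of Theorem~\ref{thm-red}]
Let $\HH$ be a $C^{(3)}_\ell$-free triple system on $n$ vertices.
One after another, each triple chooses one of its pairs that has not been chosen before, if it
has such a pair.
The chosen pairs form a graph $R\subseteq\partial\HH$, which is $C_\ell$-free because its edges
were chosen by distinct triples.
A triple that chose nothing is a triangle of $R$. Therefore
\begin{equation}\label{eq-R}
 |\HH|\le t_\ell(n)+e(R).
\end{equation}
For $\ell=2k$ this gives~\eqref{eq-even}.

Now let $\ell=2k+1$.
Take a maximal linear subsystem $\MM\subseteq\HH$, and let $G$ be the graph with edge set
$\partial\HH\setminus\partial\MM$. Then
\[
 e(R)\le|\partial\HH|=e(G)+3|\MM|\le e(G)+3\exlin(n,C^{(3)}_{2k+1}),
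\]
so~\eqref{eq-odd} follows from~\eqref{eq-R} once we show that $e(G)\le3\ex(n,C_{2k})$.

Suppose this fails.
For each edge $e$ of $G$ fix a triple $E_e=e\cup\{z(e)\}$ of $\HH$; it is not in $\MM$.
Lemma~\ref{lem-order} gives a $2k$-cycle $C$ in $G$ whose edges have distinct triples, and an
edge $uv$ of $C$ with $z:=z(uv)\notin V(C)$.
By maximality, $E_{uv}$ shares a pair with some $M\in\MM$.
This pair is not $uv$, so we may assume that it is $uz$.
Replace the edge $uv$ of $C$ by the path $uzv$.
Assign $M$ to $uz$, assign $E_{uv}$ to $zv$, and assign $E_e$ to every other edge $e$.
The result is a Berge cycle of length $2k+1$, a contradiction.
\end{proof}

\section{$C^{(3)}_{2k+1}$-free linear triple systems}\label{sec-lin}

The \emph{depth} of a vertex in a rooted tree is its distance from the root.
The next statement appears in~\cite{FO}, with $2k-2$ in place of $2k-1$, as a consequence of
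the lemma on cycles with a chord; an analogue for the chromatic number goes back
to~\cite{EFRS}.
Our proof uses only that in a graph of minimum degree at least $d$, every vertex starts a path
with $d$ edges.

\begin{lem}\label{lem-level}
Let $T$ be a rooted tree with all depths at most $k$.
Let $G$ be a graph on $V(T)$ in which every edge joins two vertices of equal depth.
If $T\cup G$ is $C_{2k+1}$-free, then $e(G)\le(2k-1)|V(T)|$.
\end{lem}

\begin{proof}
Otherwise, deleting vertices of degree less than $2k$ one at a time leaves a nonempty graph.
Let $F$ be one of its components.
It has minimum degree at least $2k$, and all its vertices have the same depth.
Let $r$ be their deepest common ancestor, at distance $h$ from them, so that $1\le h\le k$.
Color each vertex of $F$ by the child of $r$ on its path to $r$.
At least two colors occur.
Two vertices of different colors are joined in $T$ by a path with $2h$ edges and no inner
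vertex in $F$.
Hence, to obtain a $C_{2k+1}$, it suffices to find a path in $F$ with
$s:=2k+1-2h$ edges whose ends have different colors.
Note that $s$ is odd and $1\le s\le 2k-1$.

Suppose that two vertices $u,v$ of different colors have a common neighbor $w$ in $F$.
The graph $F-u-v$ has minimum degree at least $2k-2\ge s-1$, so it contains a path with $s-1$
edges starting at $w$.
The last vertex of this path differs in color from $u$ or from $v$.
Adding the edge $uw$ or $vw$, accordingly, gives the required path.

If there are no such $u,v$, then the colors repeat with period two along every path of $F$.
As $F$ is connected, it has an edge whose ends have different colors.
Extend this edge greedily to a path with $s$ edges that starts with it.
The ends of this path have different colors, since $s$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lin}]
Put $D=2kn^{1/k}$, and suppose that a linear $C^{(3)}_{2k+1}$-free system on $n$ vertices has
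more than $Dn$ triples.
Take a minimal vertex set $U$ containing more than $D|U|$ triples, and discard all triples not
inside $U$. By minimality,
\begin{equation}\label{eq-min}
 \text{every nonempty $S\subseteq U$ meets more than $D|S|$ triples.}
\end{equation}

Starting from any root in $U$, we grow a tree in $k$ rounds.
Initially all triples are unused.
In round $i$, as long as some unused triple contains a vertex $u$ of depth $i-1$ and a vertex
$v$ outside the tree, we attach $v$ to $u$ and mark that triple as used.
Let $T_i$ be the tree after round $i$ and $B_i$ its vertex set; $B_0$ consists of the root.

Consider the situation after round $i$, when exactly $|B_i|-1$ triples are used.
Let $E$ be an unused triple meeting $B_{i-1}$, and let $j\le i-1$ be the least depth of a vertex
of $E\cap B_{i-1}$.
Round $j+1$ ended without using $E$, so $E\subseteq B_{j+1}$.
Thus all three vertices of $E$ have depth $j$ or $j+1$, and two of them have equal depth.
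Choose such a pair from every such $E$.
By linearity these pairs are distinct; let $G$ be the graph they form on $B_i$.
The edges of $T_i\cup G$ come from distinct triples, so $T_i\cup G$ is $C_{2k+1}$-free.
Now~\eqref{eq-min} and Lemma~\ref{lem-level} give
\[
 D|B_{i-1}|<|B_i|-1+e(G)<2k|B_i|.
\]
So $|B_i|>n^{1/k}|B_{i-1}|$ for $i=1,\dots,k$, and $|B_k|>n$, which is absurd.
\end{proof}

\begin{rem}
The same argument proves $\ex(n,C_{2k})\le8kn^{1+1/k}$, so the order $O(k^2n^{1+1/k})$ in
Corollary~\ref{cor-main} does not depend on~\eqref{eq-pik}.
Indeed, a $C_{2k}$-free graph with more edges has a bipartite subgraph
satisfying~\eqref{eq-min}, with edges in place of triples and $D=4kn^{1/k}$.
Let $L_0,L_1,\dots$ be the levels of a breadth-first search tree in this subgraph, and let
$B_i=L_0\cup\dots\cup L_i$.

Suppose that more than $(2k-1)(|L_j|+|L_{j+1}|)$ edges join $L_j$ to $L_{j+1}$ for some $j<k$.
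They contain a connected graph $F$ of minimum degree at least $2k$.
Color $V(F)\cap L_j$ by the branches at its deepest common ancestor, which lies at distance
$h$ from this set, $1\le h\le j$.
By connectivity, some $u,v\in V(F)\cap L_j$ of different colors have a common neighbor $w$
in $F$.
A path in $F-u-v$ with $2k-2h-1$ edges starting at $w$ ends in $L_j$.
Together with $uw$ or $vw$ and $2h$ tree edges it forms a $C_{2k}$, a contradiction.
Summing over $j<i$, we get $D|B_{i-1}|<4k|B_i|$ for $1\le i\le k$, and again $|B_k|>n$.
\end{rem}

\end{document}
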